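# The exact statistical price of Demographic Parity in regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the distribution is known, the price of Demographic Parity in regression is a Wasserstein barycenter cost. We determine the price when parity has to be enforced from $N$ observations per group. At every distribution, for every $N$ and in every output dimension $d$, an estimator that is exactly fair for all distributions has risk at least the expected barycenter cost of empirical measures with $N+1$ points. Given the regression function, a matching post-processor attains the same expression with $N$ points. The result extends to every model with a complete sufficient statistic. It also extends to every Bayes risk for an unknown regression function, so post-processing is optimal among all exactly fair procedures, up to one observation per group. We deduce the sharp constant for scalar outputs, and show that distribution-free fairness needs exponentially many observations in $d$, even for Gaussian groups. Finally, we solve the minimax problem for vector-valued Hölder regression under the $\alpha$-relative improvement constraint of Chzhen and Schreuder. With $n$ labeled observations and $p$ features, the optimal excess risk is of order $n^{-\beta/(2\beta+p)}+N^{-2/d}$.

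## 1. Introduction

Demographic Parity asks that a prediction have the same law in every sensitive group. Under squared loss, its cost at the population level is well understood. The optimal fair prediction transports the group-wise laws of the regression function to their Wasserstein barycenter (Le Gouic, Loubes and Rigollet, 2020; Chzhen et al., 2020). Chzhen and Schreuder (2022) extended this description to the whole risk–fairness trade-off.

A statistician does not know these laws, and so pays a second price. Chzhen and Schreuder studied it in a Gaussian linear model. For general scalar problems they built a post-processor that is exactly fair in finite samples under no assumption, and they left its optimality open.

We identify the smallest risk compatible with their fairness guarantee. The answer holds distribution by distribution, involves no unspecified constant, and covers vector-valued predictions such as class probabilities or learned representations. It is the expected cost of a random matching problem.

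**Notation.** We write $[K]=\{1,\dots,K\}$, $|\cdot|$ for the Euclidean norm, $\mathbb B$ for the unit ball of $\mathbb R^d$, and $\mathsf W_2$ for the Wasserstein distance on $\mathcal P_2(\mathbb R^d)$. The image of a measure $\mu$ under $g$ is $g\#\mu$, and $\mu\phi=\int\phi\,d\mu$. We set
$$\rho_d(N)=N^{-1/2}\ \ (d\le3),\qquad \rho_4(N)=N^{-1/2}\log(eN),\qquad \rho_d(N)=N^{-2/d}\ \ (d\ge5).$$

## 2. Problem statement and contributions

In group $s\in[K]$ the features have law $\mu_s$ on a standard Borel space $\mathcal X$. The response takes values in $\mathbb R^d$ and has conditional mean $f^*(\cdot,s)\in L^2(\mu_s)$. Fix positive weights $w_s$ that sum to one. A prediction $g(x,s)$ may be randomized, and its risk is
$$\mathcal R(g)=\|g-f^*\|^2=\sum_s w_s\,\mathbb E|g(X_s,s)-f^*(X_s,s)|^2,\qquad X_s\sim\mu_s .$$

### 2.1. Regression with fairness constraints

For $\boldsymbol\nu=(\nu_1,\dots,\nu_K)$, let
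$$\mathsf U(\boldsymbol\nu)=\min_{\nu}\sum_s w_s\mathsf W_2^2(\nu_s,\nu).$$
Write $g\#\boldsymbol\mu$ for the tuple of laws of the $g(X_s,s)$. The unfairness of $g$ is $\mathcal U(g)=\mathsf U(g\#\boldsymbol\mu)$.

The *$\alpha$-relative improvement* constraint is $\mathcal U(g)\le\alpha\,\mathcal U(f^*)$. The smallest risk under this constraint is $(1-\sqrt\alpha)^2\mathcal U(f^*)$. Chzhen and Schreuder prove this for $d=1$, and their geodesic argument applies to randomized predictions in any dimension.

The statistician observes a labeled sample $\mathcal D$ and, independently, $N_s\ge1$ i.i.d. unlabeled features from each $\mu_s$. The sizes $\mathbf N=(N_s)$ are fixed. An estimator $\hat f$ maps the data to a prediction. Thus $\mathcal R(\hat f)$ and $\mathcal U(\hat f)$ are random, and $\mathbf E$ denotes expectation over the data.

**Definition 2.1.** Let $\mathcal M=\mathcal M_1\times\dots\times\mathcal M_K$ be a model for $\boldsymbol\mu$. An estimator is *exactly fair on $\mathcal M$* if, for every value of $\mathcal D$ and every $\boldsymbol\mu\in\mathcal M$, the law of $\hat f(X_s,s)$ does not depend on $s$. This law includes the randomness of the unlabeled sample, of the test point and of the estimator. If $\mathcal M$ contains all distributions, we say that $\hat f$ is *distribution-free fair*.

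This is the guarantee of Chzhen and Schreuder (2022, Section 7).

### 2.2. Contributions

**The price of exact fairness.** Let $\hat{\boldsymbol\mu}_{\mathbf N}$ be the empirical measures of samples of sizes $\mathbf N$, and suppose first that $f^*$ is known. Theorems 4.3 and 4.5 show that, at every $\boldsymbol\mu$,
$$\mathbf E\,\mathsf U(f^*\#\hat{\boldsymbol\mu}_{\mathbf N+1})\;\le\;\inf_{\hat f\text{ distribution-free fair}}\mathbf E\,\mathcal R(\hat f)\;\le\;\mathbf E\,\mathsf U(f^*\#\hat{\boldsymbol\mu}_{\mathbf N}). \tag{1}$$
The infimum includes estimators tailored to $\boldsymbol\mu$. The upper bound is attained by one estimator that does not depend on $\boldsymbol\mu$. In a model with a complete sufficient statistic, (1) holds with the empirical measure replaced by its Rao–Blackwellization.

**Optimality of post-processing.** When $f^*$ is unknown, the same two-sided bound holds for every Bayes risk (Theorem 4.6). The upper bound is attained by post-processing the posterior mean. Consequently, no way of building fairness into training is worth more than one unlabeled observation per group.

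**Evaluation of the price.** Section 5 computes the excess of (1) over $\mathcal U(f^*)$. For two equally weighted groups with uniform scores on $[0,1]$, the optimal excess lies between $1/(12(N+2))$ and $1/(12(N+1))$. For uniform scores in dimension $d\ge5$ it is of order $N^{-2/d}$, even if the densities are known to be smooth. For Gaussian scores it stays of order $d$ until $N$ is exponential in $d$.

**Minimax rates under $\alpha$-relative improvement.** A variant of the matching estimator is also nearly fair conditionally on the data. It attains the whole trade-off curve with high probability, with no regularity assumption on $\boldsymbol\mu$ (Theorem 6.1). A matching lower bound shows that the term $N^{-2/d}$ persists when fairness is only partial (Theorem 6.3).

## 3. Prior and related works

### 3.1. Optimal transport and fair regression

The population theory has been extended to multivariate outputs (Xu and Strohmer, 2023), to other losses (Feng et al., 2026) and to other relaxations (Generali Lince et al., 2026; Wang, Zhang and Wong, 2026).

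Minimax results concern scalar outputs. Chzhen and Schreuder (2022) and Fukuchi and Sakuma (2023) treat Gaussian linear models. Fukuchi (2025) gives conditions under which post-processing is rate optimal among asymptotically fair estimators. They include bi-Lipschitz transport maps and a Poincaré-type inequality.

Hu, Ratz and Charpentier (2023) and Li et al. (2024) propose multi-output post-processors. Nietert and Goldfeld (2025) study the related problem of learning transport kernels without regularity. We know of no earlier counterpart of the lower bound in (1), and of no minimax rate for vector-valued fair regression.

### 3.2. Origin of the tools

Our estimator is an out-of-sample version of the transductive algorithm of Le Gouic, Loubes and Rigollet (2020), who asked for its rate of convergence. Hiding the test point in an optimal matching to preserve a law exactly is the replica–surrogate device of mechanism design (Hartline, Kleinberg and Malekian, 2011; see also Bei and Huang, 2011). It also appears in multivariate conformal prediction (Ndiaye, 2025). Our contribution is the converse, namely that nothing else does better. Exact couplings of discrete laws under a budget on the expected sample size are studied in arXiv:2612.50499.

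The converse uses completeness, as in the theory of similar tests (Lehmann and Scheffé, 1950). The closest precedents concern prediction sets with exact coverage (Faulkenberry, 1973; Hoff, 2023; Tibshirani, Barber and Ramdas, 2026).

Section 6 borrows two further ideas. One is the pairing of a forward and a backward martingale (Vovk, 2002; Aden-Ali et al., 2023). The other is the entropy bound for quadratic transport potentials (Chizat et al., 2020; Manole and Niles-Weed, 2024).

## 4. Exact fairness from finite samples

**Assumption 4.1.** For each $s$ and each $k\in\{N_s,N_s+1\}$ there is a permutation invariant statistic $T_{s,k}$ of a $k$-sample, with values in a standard Borel space. The conditional law of the sample given $T_{s,k}$ has a version that does not depend on $\mu_s\in\mathcal M_s$.

Let $\tilde\mu_{s,k}$ be the conditional law of one observation given $T_{s,k}$. It is an unbiased estimator of $\mu_s$. The empirical measure satisfies Assumption 4.1 in every model, and for that choice $\tilde\mu_{s,k}$ is the empirical measure itself. For a tuple of sizes $\mathbf k$, define
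$$V_{\mathbf k}(f)=\mathbf E\,\mathsf U(f\#\tilde{\boldsymbol\mu}_{\mathbf k}).$$

We call $T_{s,k}$ *complete at $\mu_s$* if every bounded $h(T_{s,k})$ with mean zero throughout $\mathcal M_s$ vanishes almost surely under $\mu_s$. The next lemma is a local form of a classical fact (Halmos, 1946).

**Lemma 4.2.** Let $G$ be a linear space of bounded $\mu_s$-centered functions such that $\mathbb R\oplus G$ is dense in $L^1(\mu_s)$. Suppose that, for each $g\in G$, $(1+\epsilon g)\mu_s\in\mathcal M_s$ for all small $|\epsilon|$. Then the empirical measure is complete at $\mu_s$ for every $k$.

*Proof.* Let $h$ be a bounded symmetric function on $\mathcal X^k$ with mean zero throughout $\mathcal M_s$. Consider the symmetric multilinear form
$$(u_1,\dots,u_k)\mapsto\int h\prod_iu_i(x_i)\,d\mu_s^{\otimes k}.$$
Its value at $u_1=\dots=u_k=a+\epsilon g$ is a homogeneous polynomial in $(a,\epsilon)$. This polynomial vanishes for $a=1$ and small $\epsilon$, hence identically. By polarization the form vanishes on $\mathbb R\oplus G$, and by density on $L^1(\mu_s)$. So $h=0$ almost everywhere. ∎

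The lemma applies at every point of the distribution-free model. Taking $G$ to be the centered polynomials, it also applies at the uniform law on $[0,1]^d$ when $\mathcal M_s$ is an arbitrarily small $C^\gamma$ ball of densities around that law, for any $\gamma$.

### 4.1. Generic lower bound

**Theorem 4.3.** Let Assumption 4.1 hold, let $\boldsymbol\mu\in\mathcal M$, and suppose that each $T_{s,N_s+1}$ is complete at $\mu_s$. Then every estimator that is exactly fair on $\mathcal M$ satisfies, at $\boldsymbol\mu$,
$$\mathbf E\,\mathcal R(\hat f)\ge V_{\mathbf N+1}(f^*).$$

*Proof.* Fix $\mathcal D$. Add an independent test point $X_s\sim\mu_s$ to the sample of *every* group. Let $\mathbf T=(T_1,\dots,T_K)$ be the statistics of the enlarged samples, and let $\hat Y_s=\hat f(X_s,s)$.

We first check that $\mathbf T$ is complete at $\boldsymbol\mu$. Let a bounded $h(\mathbf T)$ have mean zero throughout $\mathcal M$. We claim that
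$$\mathbf E[h(\mathbf T)g_1(T_1)\cdots g_j(T_j)]=0$$
for all bounded $g_1,\dots,g_j$, whenever the first $j$ groups have laws $\mu_1,\dots,\mu_j$ and the others have arbitrary laws in the model. The case $j=0$ is the hypothesis. To pass from $j-1$ to $j$, integrate out every variable except $T_j$. The result is a bounded function of $T_j$ with mean zero throughout $\mathcal M_j$, so it vanishes under $\mu_j$. This proves the claim, and the case $j=K$ gives $h(\mathbf T)=0$ almost surely.

By sufficiency, the conditional law $H_s(\cdot\mid\mathbf T)$ of $\hat Y_s$ has a version that is the same throughout $\mathcal M$. Exact fairness says that, for every Borel set $A$, the difference $H_s(A\mid\mathbf T)-H_{s'}(A\mid\mathbf T)$ has mean zero throughout $\mathcal M$. It therefore vanishes almost surely. Letting $A$ range over a countable generating algebra, we obtain
$$H_1(\cdot\mid\mathbf T)=\dots=H_K(\cdot\mid\mathbf T)=:\nu_{\mathbf T}\quad\text{almost surely.}\tag{2}$$

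Given $\mathbf T$, the test point $X_s$ has law $\tilde\mu_{s,N_s+1}$. The pair $(f^*(X_s,s),\hat Y_s)$ is thus a coupling of $f^*(\cdot,s)\#\tilde\mu_{s,N_s+1}$ and $\nu_{\mathbf T}$. Since $\nu_{\mathbf T}$ does not depend on $s$,
$$\sum_sw_s\mathbb E\big[|\hat Y_s-f^*(X_s,s)|^2\,\big|\,\mathbf T\big]\ge\mathsf U(f^*\#\tilde{\boldsymbol\mu}_{\mathbf N+1}).$$
Taking expectations concludes the proof. ∎

**Remark 4.4.** Identity (2) does not involve the loss, so it gives the analogous bound for any loss function.

The theorem also covers estimators that are fair only on average over a labeled sample with $n_s$ points in group $s$. Hold the conditional law of the response fixed while $\boldsymbol\mu$ varies. The labels are then a randomization of the features, and the theorem applies with $N_s+n_s$ in place of $N_s$.

### 4.2. The matching estimator

Write $\bar z=\sum_sw_sz_s$. By Agueh and Carlier (2011),
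$$\mathsf U(\boldsymbol\nu)=\min_\gamma\int\sum_sw_s|z_s-\bar z|^2\,d\gamma,\tag{3}$$
where $\gamma$ ranges over the couplings of $\nu_1,\dots,\nu_K$. Fix a Borel selection $\gamma(\boldsymbol\nu)$ of minimizers. One exists because the sets of minimizers are compact and depend upper semicontinuously on $\boldsymbol\nu$. Fix also jointly measurable disintegrations of $\gamma(\boldsymbol\nu)$ with respect to each coordinate.

Given a base prediction $f$, the *matching estimator* $\hat\Pi(f)$ treats an individual $(x,s)$ as follows.

1. Replace the last unlabeled observation of group $s$ by $x$.
2. Compute $\mathbf T$ and $\tilde{\boldsymbol\mu}_{\mathbf N}$ from the resulting samples.
3. Draw $(z_1,\dots,z_K)$ from $\gamma(f\#\tilde{\boldsymbol\mu}_{\mathbf N})$ conditionally on $z_s=f(x,s)$, and return $\bar z$.

If one of the measures in $f\#\tilde{\boldsymbol\mu}_{\mathbf N}$ has no second moment, return $0$. For empirical measures, step 3 is a finite linear program. It reduces to sorting when $d=1$ and to a transportation problem when $K=2$.

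**Theorem 4.5.** Let Assumption 4.1 hold, and let $f$ be any function of $\mathcal D$ and of the statistic $\mathbf T$ in step 2. Then $\hat\Pi(f)$ is exactly fair on $\mathcal M$. If $f$ is fixed and square integrable, then
$$\mathbf E\|\hat\Pi(f)-f\|^2=V_{\mathbf N}(f),\qquad \big(\mathbf E\,\mathcal R(\hat\Pi(f))\big)^{1/2}\le V_{\mathbf N}(f^*)^{1/2}+2\|f-f^*\|.$$

*Proof.* Let the test point be $X_s\sim\mu_s$. After step 1 we hold independent i.i.d. samples of sizes $\mathbf N$, whatever $s$ is. So the law of $\mathbf T$ does not depend on $s$.

Given $(\mathcal D,\mathbf T)$, the test point has law $\tilde\mu_{s,N_s}$. The pair formed by $f(X_s,s)$ and the output therefore has the law of $(z_s,\bar z)$ under $\gamma(f\#\tilde{\boldsymbol\mu}_{\mathbf N})$. The law of $\bar z$ does not involve $s$, which proves fairness. The identity follows from (3).

Finally, $\mathsf U^{1/2}$ is the distance to the diagonal in the metric $(\sum_sw_s\mathsf W_2^2)^{1/2}$, so it is $1$-Lipschitz. Since $\tilde\mu_{s,N_s}$ is unbiased, Minkowski's inequality gives
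$$V_{\mathbf N}(f)^{1/2}\le V_{\mathbf N}(f^*)^{1/2}+\|f-f^*\|.$$
The triangle inequality completes the proof. ∎

Taking $f=f^*$ and using Theorem 4.3 proves (1).

### 4.3. Optimality of post-processing

Put a prior on $(f^*,\boldsymbol\mu)$ under which $f^*$ is uniformly bounded and $\boldsymbol\mu\in\mathcal M$. The law of $\mathcal D$ given the parameter is arbitrary. For samples of sizes $\mathbf k$ with statistic $\mathbf T$, define
$$\bar f_{\mathbf k}(x,s)=\mathbf E[f^*(x,s)\mid\mathcal D,\mathbf T],$$
$$B_{\mathbf k}=\mathbf E\Big[\sum_sw_s\int|\bar f_{\mathbf k}-f^*|^2(x,s)\,d\tilde\mu_{s,k_s}(x)+\mathsf U(\bar f_{\mathbf k}\#\tilde{\boldsymbol\mu}_{\mathbf k})\Big].$$
Here $\mathbf E$ includes the prior. The first term in $B_{\mathbf k}$ is the price of regression and the second is the price of fairness.

**Theorem 4.6.** Let Assumption 4.1 hold, with each $T_{s,N_s+1}$ complete at every point of $\mathcal M_s$. Then every exactly fair estimator has Bayes risk at least $B_{\mathbf N+1}$. The exactly fair estimator $\hat\Pi(\bar f_{\mathbf N})$ has Bayes risk equal to $B_{\mathbf N}$.

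*Proof.* Use the enlarged samples from the proof of Theorem 4.3. By sufficiency, given $(\mathcal D,\mathbf T)$, the pair $(X_s,\hat Y_s)$ is independent of the parameter. Hence
$$\mathbf E|\hat Y_s-f^*(X_s,s)|^2=\mathbf E|\hat Y_s-\bar f_{\mathbf N+1}(X_s,s)|^2+\mathbf E|\bar f_{\mathbf N+1}-f^*|^2(X_s,s).$$
By (2), the weighted sum of the first terms is at least $\mathbf E\,\mathsf U(\bar f_{\mathbf N+1}\#\tilde{\boldsymbol\mu}_{\mathbf N+1})$. This gives the lower bound.

For $\hat\Pi(\bar f_{\mathbf N})$, the same decomposition holds for the samples obtained after step 1. By the proof of Theorem 4.5, the weighted sum of the first terms equals $\mathbf E\,\mathsf U(\bar f_{\mathbf N}\#\tilde{\boldsymbol\mu}_{\mathbf N})$. ∎

**Corollary 4.7.** Under the same assumptions, fix an exactly fair estimator $\hat f$, a finite set of parameters with bounded $f^*$, and $\epsilon>0$. Some mixture of matching post-processors using $\mathbf N+1$ unlabeled points has risk at most $\mathbf E\,\mathcal R(\hat f)+\epsilon$ at each of these parameters.

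*Proof.* Discard the parameters at which $\hat f$ has infinite risk. The risk vectors of the mixtures form a convex set. If the claim failed, a separating hyperplane would give a prior under which all of them have larger Bayes risk than $\hat f$. This contradicts Theorem 4.6, since $B_{\mathbf N+1}$ is attained with $\mathbf N+1$ points. ∎

## 5. Application to concrete models

Let all groups have the same sample size, and put
$$\mathcal E_k=V_{(k,\dots,k)}(f^*)-\mathcal U(f^*),\qquad \omega=1-\sum_sw_s^2 .$$
With $f^*$ known, the optimal excess risk lies in $[\mathcal E_{N+1},\mathcal E_N]$. The lower end remains valid when $f^*$ is unknown.

**Proposition 5.1.** In (i)–(iii), the model is distribution-free.

(i) Let $d=1$, and let $Q_s$ be the quantile function of $f^*(X_s,s)$. With $U_{(1)},\dots,U_{(k)}$ the order statistics of a uniform sample,
$$\mathcal E_k=\sum_{s\ne s'}w_sw_{s'}\,\frac1k\sum_{i=1}^k\operatorname{Cov}\big(Q_s(U_{(i)}),Q_{s'}(U_{(i)})\big).$$
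If every $Q_s$ is in $C^1[0,1]$, then
$$k\,\mathcal E_k\to\sum_{s\ne s'}w_sw_{s'}\int_0^1u(1-u)Q_s'(u)Q_{s'}'(u)\,du .$$
If all the scores are uniform on $[0,1]$, then $\mathcal E_k=\omega/(6(k+1))$.

(ii) If $f^*$ takes values in $\mathbb B$, then $\mathcal E_k\le C_d\,\rho_d(k)$. If $f^*(x,s)=x$ and every $\mu_s$ is uniform on $[0,1]^d$, then $\mathcal E_k\ge c_d\,\omega\,k^{-2/d}$.

(iii) If $f^*(x,s)=x$ and $\mu_s=\mathcal N(\theta_s,I_d)$, then
$$\omega\big(d-\sqrt{2d\log k}\big)\le\mathcal E_k\le\omega d .$$

(iv) For the distributions in (iii), but with $\mathcal M_s=\{\mathcal N(\theta,I_d):\theta\in\mathbb R^d\}$ and $T_{s,k}$ the sample mean, $\mathcal E_k=\omega d/k$.

By Lemma 4.2, the lower bound in (ii) persists when fairness is required only for very smooth densities close to the uniform one.

Parts (iii) and (iv) measure the value of a parametric assumption. If the Gaussian model is trusted, the price is about $\omega d/N$. If it is not, every estimator with $N+1\le e^{d/8}$ pays at least $\omega d/2$, which is half of what a single observation per group would cost.

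Known results on random matching now translate into optimal risks. For two groups that are uniform on the unit square, the optimal excess is asymptotic to $w_1w_2\log N/(2\pi N)$, by Ambrosio, Stra and Trevisan (2019). For scalar Gaussian scores with a common variance, as in the linear model of Chzhen and Schreuder, it is of order $(\log\log N)/N$, by (i) and Bobkov and Ledoux (2019).

## 6. Minimax rates under $\alpha$-relative improvement

We now require fairness conditionally on the data, with high probability. In this section $f$ and $f^*$ take values in $\mathbb B$, the base prediction $f$ depends only on $\mathcal D$, and each group has $N$ unlabeled points.

### 6.1. Upper bound

Let $\hat\Pi_k$ be the distribution-free matching estimator built from the first $k$ points of each group. Let $\mathcal J=\{\lfloor N/2\rfloor+1,\dots,N\}$. At each prediction, draw $k$ uniformly from $\mathcal J$ and return
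$$\hat f_\tau=\sqrt\tau\,f+(1-\sqrt\tau)\,\hat\Pi_k(f),\qquad\tau\in[0,1].$$
The estimator $\hat f_0$ is distribution-free fair. We estimate the unfairness of $f^*$ by
$$\hat U=\frac1{|\mathcal J|}\sum_{k\in\mathcal J}\mathsf U(f\#\hat{\boldsymbol\mu}_k).$$

**Theorem 6.1.** There is a constant $C_d$, depending only on $d$, with the following property. Let $t\ge1$ and
$$\varepsilon=6\|f-f^*\|+C_d\big(\rho_d(N)+\sqrt{t/N}\big).$$
For every $\boldsymbol\mu$, with probability at least $1-e^{-t}$ given $\mathcal D$, we have $|\hat U-\mathcal U(f^*)|\le\varepsilon$ and, for all $\tau\in[0,1]$,
$$\mathcal U(\hat f_\tau)\le\tau\,\mathcal U(f^*)+\varepsilon,\qquad\mathcal R(\hat f_\tau)\le(1-\sqrt\tau)^2\mathcal U(f^*)+\varepsilon .$$

Neither the number of groups nor the weights enter the constant. A slightly conservative choice of $\tau$ removes the slack in the fairness bound.

**Corollary 6.2.** Let $\alpha\in(0,1]$, and let $\bar\varepsilon$ be a known number with $\varepsilon\le\bar\varepsilon\le\alpha\,\mathcal U(f^*)/4$. Set $\hat\tau=(\alpha-\bar\varepsilon/(\hat U-\bar\varepsilon))_+$ if $\hat U>\bar\varepsilon$, and $\hat\tau=0$ otherwise. On the event of Theorem 6.1,
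$$\mathcal U(\hat f_{\hat\tau})\le\alpha\,\mathcal U(f^*),\qquad\mathcal R(\hat f_{\hat\tau})\le(1-\sqrt\alpha)^2\mathcal U(f^*)+5\bar\varepsilon/\sqrt\alpha .$$

*Proof.* Write $U^*=\mathcal U(f^*)$. We have $U^*/2\le\hat U-\bar\varepsilon\le U^*$, so
$$\alpha-2\bar\varepsilon/U^*\le\hat\tau\le\alpha-\bar\varepsilon/U^*.$$
The right inequality gives the fairness bound. The left one gives
$$(1-\sqrt{\hat\tau})^2-(1-\sqrt\alpha)^2\le\frac{2(\alpha-\hat\tau)}{\sqrt\alpha}\le\frac{4\bar\varepsilon}{\sqrt\alpha\,U^*},$$
and hence the risk bound. ∎

### 6.2. Lower bound

Take $K=2$, equal weights, and $\mathcal X=[0,1]^p$ with $p\ge d$. Each group has $n\le N$ labeled points with $\mathcal N(0,I_d)$ noise. Let $\mathcal P$ be the class of problems in which:

- the laws $\mu_1,\mu_2$ are arbitrary;
- $f^*$ takes values in $\mathbb B$, and its coordinates lie in the Hölder ball of smoothness $\beta$ and radius $L$;
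- $\mathcal U(f^*)\ge u_0$, where $u_0>0$ is small enough in terms of $(\beta,L,p,d)$.

Put
$$r_{n,N}=n^{-\beta/(2\beta+p)}+N^{-2/d}.$$

**Theorem 6.3.** The following statements hold for all large $n$, with positive constants that do not depend on $n$ or $N$.

(i) Let $\alpha\in(0,1)$ and $\delta\in(0,1/10]$. Some estimator satisfies, with probability at least $1-\delta$ for every problem in $\mathcal P$,
$$\mathcal U(\hat f)\le\alpha\,\mathcal U(f^*)\quad\text{and}\quad\mathcal R(\hat f)\le(1-\sqrt\alpha)^2\mathcal U(f^*)+C\,r_{n,N}.$$
No estimator does so with $C$ replaced by a sufficiently small $c>0$.

(ii) For $\alpha=0$,
$$\inf_{\hat f\text{ distribution-free fair}}\ \sup_{\mathcal P}\ \big\{\mathbf E\,\mathcal R(\hat f)-\mathcal U(f^*)\big\}\asymp r_{n,N}.$$

Without a constraint, the minimax risk is of order $n^{-2\beta/(2\beta+p)}$ for every $d$. Fairness therefore has two statistical effects. The regression error enters the excess risk unsquared, and a new term depends on the output dimension. When $N\asymp n$, the new term dominates exactly when $\beta(d-4)>2p$.

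## 7. Conclusion

The risk of exactly fair regression equals an expected empirical barycenter cost, up to one observation per group, and post-processing by optimal matching attains it. For partial fairness, the same construction is minimax rate optimal over Hölder classes in every output dimension.

Three questions are not settled here. We do not locate the optimum inside the one-observation gap in (1). For $\alpha>0$ we obtain minimax rates, but no formula valid at each distribution. Finally, our estimators use the sensitive attribute at prediction time, and we do not know an analogue of (1) without it.

## Appendix A. Reminder

Since $\sum_sw_s|z_s-\bar z|^2=\sum_{s<s'}w_sw_{s'}|z_s-z_{s'}|^2$, formula (3) gives
$$\mathsf U(\boldsymbol\nu)\ge\sum_{s<s'}w_sw_{s'}\mathsf W_2^2(\nu_s,\nu_{s'}).\tag{4}$$
Equality holds if one coupling is optimal for all pairs. This is the case when $K=2$, when $d=1$, and when the $\nu_s$ are translates of one another.

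Let $\mathcal C$ be the class of functions $y\mapsto|y|^2-h(y)$ on $\mathbb B$, where $h$ is convex and $2$-Lipschitz on $\mathbb R^d$ and $h(0)=0$. Put $\|\Lambda\|_{\mathcal C}=\sup_{\psi\in\mathcal C}|\Lambda\psi|$.

For laws on $\mathbb B$, Kantorovich duality provides optimal potentials for $(P,Q')$ whose second member lies in $\mathcal C$. These potentials are feasible for $(P,Q)$, so
$$\mathsf W_2^2(P,Q')\le\mathsf W_2^2(P,Q)+\|Q'-Q\|_{\mathcal C}.\tag{5}$$
Barycenters of laws on $\mathbb B$ are supported on $\mathbb B$. Therefore
$$|\mathsf U(\boldsymbol\nu)-\mathsf U(\boldsymbol\nu')|\le\sum_sw_s\|\nu_s-\nu_s'\|_{\mathcal C}.\tag{6}$$

By Bronshtein (1976), $\mathcal C$ has $\epsilon$-nets for the supremum norm whose log-cardinality is at most $C_d\,\epsilon^{-d/2}$.

**Lemma A.1.** Let $\Lambda$ be a difference of two random probability measures on $\mathbb B$. Suppose that $\|\Lambda\phi\|_{L^q}\le C_0\|\phi\|_\infty\sqrt{q/N}$ for all bounded $\phi$ and all $q\ge1$. Then
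$$\big\|\,\|\Lambda\|_{\mathcal C}\big\|_{L^q}\le C\big(\rho_d(N)+\sqrt{q/N}\big),$$
where $C$ depends only on $d$ and $C_0$.

*Proof.* Consider $M$ functions bounded by $a$. Using moments of order $q+\log M$, the maximum of $|\Lambda\phi|$ over these functions has $L^q$ norm at most $eC_0a\sqrt{(q+\log M)/N}$.

Write each $\psi\in\mathcal C$ as a telescoping sum of its approximations in nets of radii $2^{-j}$, $0\le j\le J$, plus a remainder. The increments at level $j$ are bounded by $3\cdot2^{-j}$. Hence
$$\big\|\,\|\Lambda\|_{\mathcal C}\big\|_{L^q}\le2^{1-J}+\frac C{\sqrt N}\sum_{j=0}^J2^{-j}\big(2^{jd/4}+\sqrt q\big).$$
Choose $2^{-J}\asymp N^{-2/d}$. ∎

## Appendix B. Proof of Proposition 5.1

(i) Equality holds in (4), both for the true laws and for the empirical ones. In group $s$, the $i$-th order statistic has the law of $Q_s(U_{(i)})$, and the groups are independent. The squared terms have the same expectation in $V_k$ and in $\mathcal U(f^*)$. Thus
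$$\mathcal E_k=\sum_{s\ne s'}w_sw_{s'}\Big[\int_0^1Q_sQ_{s'}-\frac1k\sum_i\mathbf EQ_s(U_{(i)})\,\mathbf EQ_{s'}(U_{(i)})\Big].$$
The formula follows from $\int_0^1Q_sQ_{s'}=k^{-1}\sum_i\mathbf E(Q_sQ_{s'})(U_{(i)})$.

The variable $U_{(i)}$ has mean $u_i=i/(k+1)$, variance $u_i(1-u_i)/(k+2)$, and fourth central moment $O(k^{-2})$ uniformly in $i$. If the $Q_s$ are $C^1$, the covariance is therefore
$$Q_s'(u_i)Q_{s'}'(u_i)\,\frac{u_i(1-u_i)}{k+2}+o(1/k),$$
uniformly in $i$. This gives the limit. For uniform scores, summing the variances gives the stated value.

(ii) The upper bound follows from (6), Hoeffding's inequality and Lemma A.1.

For the lower bound, let $v_d$ be the volume of $\mathbb B$. A given point lies within distance $u$ of one of $k$ independent uniform points with probability at most $kv_du^d$. So two independent empirical measures satisfy $\mathbf E\mathsf W_2^2\ge\frac12(2kv_d)^{-2/d}$. Conclude with (4).

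(iii) Write the observations as $\theta_s+\xi_{s,i}$. In expectation, the squared distance between two empirical measures is $|\theta_s-\theta_{s'}|^2$ plus the squared distance between the empirical measures of the $\xi$'s. The latter has expectation at least
$$2d-2\,\mathbf E\max_{j\le k}\langle\xi_{s,1},\xi_{s',j}\rangle\ge2d-2\sqrt{2d\log k}.$$
The lower bound now follows from (4). The upper bound follows from (3), applied with the coupling that pairs the observations by index.

(iv) The sample mean $\bar X_s$ is complete and sufficient, and $\tilde\mu_{s,k}=\mathcal N(\bar X_s,(1-1/k)I_d)$. Equality holds in (4), and $\mathbf E|\bar X_s-\bar X_{s'}|^2=|\theta_s-\theta_{s'}|^2+2d/k$. ∎

## Appendix C. Proofs for Section 6

### C.1. Proof of Theorem 6.1

Condition on $\mathcal D$. Let $Z_{s,i}$ be the value of $f(\cdot,s)$ at the $i$-th unlabeled point of group $s$. Let $\nu_s$ be its law, and let $\hat\nu_{s,k}$ be the empirical measure of $Z_{s,1},\dots,Z_{s,k}$. We compare two laws on $\mathbb B\times\mathbb B$:

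- the out-of-sample law $\pi_{s,k}$ of $\big(f(X_s,s),\hat\Pi_k(f)(X_s,s)\big)$ given the data;
- the in-sample law $\hat\pi_{s,k}$ of $(z_s,\bar z)$ under $\gamma(\hat{\boldsymbol\nu}_k)$.

Let $\pi_s$ and $\hat\pi_s$ be their averages over $k\in\mathcal J$.

**Lemma C.1.** For every bounded $\phi$ and every $q\ge1$,
$$\|(\pi_s-\hat\pi_s)\phi\|_{L^q}\le C\|\phi\|_\infty\sqrt{q/N},$$
where $C$ is an absolute constant.

*Proof.* Condition on the other groups. For $k\in\mathcal J$, use an independent random seed $\zeta_k$ to draw $\bar Z_k$ from the law of $\bar z$ given $z_s=Z_{s,k}$ under $\gamma(\hat{\boldsymbol\nu}_k)$. Put $W_k=\phi(Z_{s,k},\bar Z_k)$.

Let $\mathcal F_k=\sigma(Z_{s,j},\zeta_j:j\le k)$. The variable $W_k$ is $\mathcal F_k$-measurable. Given $\mathcal F_{k-1}$, the point $Z_{s,k}$ plays the role of a fresh test point for $\hat\Pi_k$. Hence
$$\mathbf E[W_k\mid\mathcal F_{k-1}]=\pi_{s,k}\phi .$$

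Let $\mathcal G_k=\sigma(\hat\nu_{s,k};\,Z_{s,j},\zeta_j:j>k)$. These σ-fields decrease with $k$, and $W_k$ is $\mathcal G_{k-1}$-measurable. Given $\mathcal G_k$, the point $Z_{s,k}$ has law $\hat\nu_{s,k}$, by exchangeability. Hence
$$\mathbf E[W_k\mid\mathcal G_k]=\hat\pi_{s,k}\phi .$$

Thus $(\pi_s-\hat\pi_s)\phi$ is the difference of two averages of $|\mathcal J|\ge N/2$ martingale increments, each bounded by $2\|\phi\|_\infty$. Apply Azuma's inequality to both averages. ∎

Let $P_s$ be the second marginal of $\pi_s$. The second marginal $\bar\nu$ of $\hat\pi_s$ does not depend on $s$. With $c(z,y)=|z-y|^2$, define
$$\Delta_1=\sum_sw_s\|P_s-\bar\nu\|_{\mathcal C},\qquad\Delta_2=\sum_sw_s|(\pi_s-\hat\pi_s)c|,$$
$$\Delta_3=\sum_s\frac{w_s}{|\mathcal J|}\sum_{k\in\mathcal J}\|\hat\nu_{s,k}-\nu_s\|_{\mathcal C},$$
and let $\Delta=\Delta_1+\Delta_2+\Delta_3$. Lemmas A.1 and C.1, together with the inequalities of Hoeffding and Minkowski, give $\|\Delta\|_{L^q}\le C(\rho_d(N)+\sqrt{q/N})$. By Markov's inequality with $q=t$, with probability at least $1-e^{-t}$,
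$$\Delta\le C_d\big(\rho_d(N)+\sqrt{t/N}\big).$$

By (3), $\sum_sw_s\hat\pi_sc=\hat U$. By (6), $|\hat U-\mathcal U(f)|\le\Delta_3$. Hence
$$\|\hat f_0-f\|^2=\sum_sw_s\pi_sc\le\mathcal U(f)+\Delta_2+\Delta_3 .$$
Couple $\hat f_\tau$ and $\hat f_0$ through the same randomization, so that $\hat f_\tau-\hat f_0=\sqrt\tau(f-\hat f_0)$. Using $\bar\nu$ as a candidate barycenter and applying (5),
$$\mathcal U(\hat f_\tau)\le\|\hat f_\tau-\hat f_0\|^2+\Delta_1\le\tau\,\mathcal U(f)+\Delta .$$
Similarly, $\|\hat f_\tau-f\|^2\le(1-\sqrt\tau)^2\mathcal U(f)+\Delta$.

All predictions lie in $\mathbb B$, and $\mathsf U^{1/2}$ is $1$-Lipschitz. Therefore
$$|\mathcal U(f)-\mathcal U(f^*)|\le2\|f-f^*\|,\qquad\mathcal R(\hat f_\tau)\le\|\hat f_\tau-f\|^2+4\|f-f^*\|.\tag{7}$$
Substituting these bounds proves the theorem. ∎

### C.2. Upper bounds in Theorem 6.3

The Hölder class has $\epsilon$-nets for the supremum norm with log-cardinality at most $C\epsilon^{-p/\beta}$ (Kolmogorov and Tikhomirov, 1959). In each group, let $f$ minimize the empirical squared error over such a net.

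For a net element $g$, the excess loss has mean $e_g=\mathbb E|g-f^*|^2$, and its $j$-th absolute moment is at most $j!\,C^je_g$. By Bernstein's inequality and a union bound, with probability at least $1-e^{-t}$ all the empirical excess losses are within $e_g/2+C(\epsilon^{-p/\beta}+t)/n$ of their means. Taking $\epsilon=n^{-\beta/(2\beta+p)}$ gives
$$\|f-f^*\|\le C\big(n^{-\beta/(2\beta+p)}+\sqrt{t/n}\big).$$

Since $N\ge n$, we have $\rho_d(N)\le Cr_{n,N}$ for every $d$. Corollary 6.2 then proves the upper bound in (i). For (ii), use $\hat\Pi(f)$ and combine Theorem 4.5, Proposition 5.1(ii) applied to $f$, and the two inequalities in (7).

### C.3. Lower bounds in Theorem 6.3

Let $\nu_s$ now denote the law of $f^*(X_s,s)$, and put $\kappa=1-\sqrt\alpha$. We first show that a nearly optimal prediction must reveal the transport map.

**Lemma C.2.** Let $K=2$, with equal weights, and let $\alpha\in[0,1)$. Suppose that $\Phi\#\nu_1=\nu_2$ and that, for some $\eta\in(0,1]$, every coupling $(z_1,z_2)$ of $\nu_1,\nu_2$ satisfies
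$$\mathbb E|z_1-z_2|^2\ge\mathbb E|z_1-\Phi(z_1)|^2+\eta\,\mathbb E|z_2-\Phi(z_1)|^2.\tag{8}$$
Put $f_\alpha(x)=(1-\frac\kappa2)f^*(x,1)+\frac\kappa2\Phi(f^*(x,1))$. Then every prediction $g$ with $\mathcal U(g)\le\alpha\,\mathcal U(f^*)$ satisfies
$$\mathcal R(g)\ge\kappa^2\,\mathcal U(f^*)+\frac\eta4\,\mathbb E|g(X_1,1)-f_\alpha(X_1)|^2 .$$

*Proof.* By the gluing lemma, construct $(z_1,y_1,y_2,z_2)$ with two properties. Each $(z_s,y_s)$ has the law of $(f^*(X_s,s),g(X_s,s))$, and $(y_1,y_2)$ is an optimal coupling. Then $\mathcal U(g)=\frac14\mathbb E|y_1-y_2|^2$. By (8), $\mathcal U(f^*)=\frac14\mathbb E|z_1-\Phi(z_1)|^2$.

For $\alpha>0$, put $\lambda=\alpha^{-1/2}-1$. Completing the square in $(y_1,y_2)$ gives
$$\tfrac12|y_1-z_1|^2+\tfrac12|y_2-z_2|^2+\tfrac\lambda4|y_1-y_2|^2\ge\tfrac\kappa4|z_1-z_2|^2+\tfrac12\big|y_1-z_1-\tfrac\kappa2(z_2-z_1)\big|^2 .$$
For $\alpha=0$ we have $y_1=y_2$, and the same inequality holds without the term in $\lambda$.

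Let $v=z_2-\Phi(z_1)$ and $e=y_1-z_1-\frac\kappa2(\Phi(z_1)-z_1)$. Take expectations, and use (8) together with $\kappa-\lambda\alpha=\kappa^2$. This yields
$$\mathcal R(g)-\kappa^2\mathcal U(f^*)\ge\tfrac{\kappa\eta}4\,\mathbb E|v|^2+\tfrac12\,\mathbb E|e-\tfrac\kappa2v|^2 .$$
The right side is at least $\frac\eta4\mathbb E|e|^2$, because $|e|^2\le2|e-\frac\kappa2v|^2+\frac{\kappa^2}2|v|^2$. ∎

**Reduction to testing.** We construct problems in $\mathcal P$, indexed by $\sigma\in\{\pm1\}^m$, that satisfy (8) and have two further properties.

- Changing one sign changes the law of the data by at most $1/2$ in total variation.
- There are fixed points $x_1,\dots,x_m$, each of $\mu_1$-mass at least $1/(2m)$, such that $f_\alpha(x_j)$ depends only on $\sigma_j$. Its two possible values are at least $\ell$ apart.

Given an estimator, let $\hat\sigma_j$ be the sign whose value of $f_\alpha(x_j)$ is nearer to the mean of $\hat f(x_j,1)$ given the data. Let $H$ be the fraction of wrong signs. By Jensen's inequality, given the data,
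$$\mathbb E|\hat f(X_1,1)-f_\alpha(X_1)|^2\ge\ell^2H/8 .$$
For uniformly random $\sigma$, each sign is wrong with probability at least $1/4$. So for some $\sigma$ we have $\mathbf EH\ge1/4$, and consequently $H\ge1/8$ with probability at least $1/7$.

For (i), apply Lemma C.2 conditionally on the data. With probability at least $1/7>\delta$, either the constraint fails or the excess risk is at least $\eta\ell^2/256$.

For (ii), apply the lemma to the estimator averaged over the data, which is a randomized prediction with zero unfairness. The expected excess risk is at least $\eta\ell^2/128$.

It remains to obtain $\eta\ell^2$ of the order of each term of $r_{n,N}$. Let $\mathbf e$ be the first basis vector. Fix $a>0$ so small that the affine maps below belong to the Hölder class and take values in $\mathbb B$. In both constructions the two group means differ by at least $a$, so any $u_0\le a^2/4$ is admissible.

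**The term $N^{-2/d}$.** Let $f^*(x,1)$ be $a$ times the first $d$ coordinates of $x$, and let $f^*(x,2)=f^*(x,1)+2a\mathbf e$.

Put $1/h=\lceil(4N)^{1/d}\rceil$. Let $x_1,\dots,x_m$, with $m=h^{-d}$, be the centers of the grid cubes of side $h$ in $[0,1]^d\times\{0\}^{p-d}$. Take $\mu_1$ uniform on the $x_j$, and $\mu_2$ uniform on the points $x_j'=x_j+\sigma_jh\mathbf e/4$.

Changing one sign moves one atom of $\mu_2$. The total variation is thus at most $(n+N)/m\le1/2$.

Let $\Phi$ send $f^*(x_j,1)$ to $f^*(x_j',2)$. For $i\ne j$ and $u=|x_i-x_j|\ge h$,
$$|x_j-x_i'|^2-|x_j-x_j'|^2\ge u(u-h/2)\ge u^2/2\ge\tfrac29|x_i'-x_j'|^2 .$$
Condition (8) is unchanged by a common scaling and by a translation of $\nu_2$, so it holds with $\eta=2/9$. Here $\ell=\kappa ah/4$, and hence $\eta\ell^2\asymp N^{-2/d}$.

**The term $n^{-\beta/(2\beta+p)}$.** Let $m=\lceil n^{p/(2\beta+p)}\rceil$. Choose $2m$ smooth bumps $\phi_j,\phi_j'$ of height one and width of order $m^{-1/p}$, with disjoint supports. Let $\mu_1$ be uniform on their centers, and let $x_j$ be the center of $\phi_j$. Set
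$$f^*(x,1)=b\sum_j\sigma_j\big(\phi_j(x)-\phi_j'(x)\big)\,\mathbf e,\qquad b=c_0\,m^{-\beta/p}.$$
For small $c_0$ this function lies in the Hölder class, and $b\le a/2$. Let $f^*(x,2)=a(2+\langle x,\mathbf e\rangle)\mathbf e$, with $\mu_2$ uniform on $\{0,\mathbf e\}$.

Changing one sign gives a Kullback–Leibler divergence of $2nb^2/m\le2c_0^2$. By Pinsker's inequality, the total variation is at most $1/2$ when $c_0\le1/2$.

The law $\nu_1$ is uniform on $\{\pm b\mathbf e\}$, and $\nu_2$ is uniform on $\{2a\mathbf e,3a\mathbf e\}$. Let $\Phi$ be the increasing map between them. Every coupling satisfies
$$\mathbb E|z_1-z_2|^2-\mathbb E|z_1-\Phi(z_1)|^2=2ab\,\mathbb P\big(z_2\ne\Phi(z_1)\big)=\frac{2b}a\,\mathbb E|z_2-\Phi(z_1)|^2 .$$
So (8) holds with $\eta=2b/a$. We may take $\ell=\kappa a/2$, and hence $\eta\ell^2\asymp n^{-\beta/(2\beta+p)}$.

Using whichever construction gives the larger bound completes the proof. ∎
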